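\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbN{\mathbb N}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\CI{\mathcal C^\infty}
\newcommand\Id{\operatorname{Id}}
\newcommand\WF{\operatorname{WF}}
\newcommand\Op{\operatorname{Op}}
\newcommand\rank{\operatorname{rank}}
\newcommand\re{\operatorname{Re}}
\newcommand\pa{\partial}

\begin{document}

\title[Embeddings of pseudodifferential algebras]
{Embeddings of pseudodifferential algebras\\ and Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
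We describe the injective homomorphisms $\Psi^\bbZ(M;V)\to\Psi^\bbZ(N;W)$ between algebras of classical pseudodifferential operators on compact connected manifolds. If $\rank W<2\rank V$ and $\dim N<2\dim M$, each has the form $A\mapsto FAG$, where $F$ and $G$ are Fourier integral operators associated to a canonical diffeomorphism and its inverse, and $GF=\Id$. For scalar operators no condition on the dimensions is needed. This removes both surjectivity and preservation of order from the theorem of Duistermaat--Singer and Mathai--Melrose. In particular every injective unital endomorphism of $\Psi^\bbZ(M;V)$ is an automorphism. The bound on the rank is sharp: when $\rank W=2\rank V$ there are embeddings which double the dimension and the order.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the ways in which the algebra $\Psi^\bbZ(M;V)$, of classical pseudodifferential operators of integral order on a vector bundle $V$ over a compact manifold $M$, can be embedded in a second such algebra $\Psi^\bbZ(N;W)$. Duistermaat and Singer \cite{DS} proved, for scalar operators and assuming $H^1(S^*M;\bbC)=0$, that an order-preserving \emph{isomorphism} is conjugation by a Fourier integral operator. Mathai and Melrose \cite[\S3]{MM} removed the cohomological assumption and allowed vector bundles; their theory of pseudodifferential algebra bundles rests on this result. We show that the rigidity belongs to the algebra structure alone, and persists for embeddings. Let $M$ and $N$ be connected, with $\rank W<2\rank V$ and $\dim N<2\dim M$. Then every injective homomorphism is given by
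\[
L(A)=FAG,\qquad GF=\Id,
\]
with $F$ and $G$ Fourier integral operators (Theorem~\ref{main}). For operators on functions, or on line bundles, this holds with no assumption on the dimensions.

It follows that $\Psi^\bbZ(M;V)$ has no proper unital subalgebra isomorphic to itself. The corresponding assertion for the Weyl algebras is Dixmier's conjecture, to which counterexamples are given in the recent preprints \cite{Lo,KK}.

Versions of the Duistermaat--Singer theorem for other calculi are due to Christianson \cite{Ch}, Colin de Verdi\`ere \cite{CdV} and Contini \cite{Co}; all concern isomorphisms. In the holomorphic setting, D'Agnolo and Polesello \cite[Lemma 4.2.1]{DP} show that automorphisms of the sheaf of scalar microdifferential operators preserve the filtration. For systems this is false even for inner automorphisms, so $L$ need not act on principal symbols.

Two difficulties therefore arise. The first is that a normal form for $L$ on symbols is available only on a dense open subset of $S^*N$. We cross the complement using a theorem of Joris on functions with smooth powers. The second is that, with no inverse to $L$, the resulting map $T^*N\setminus0\to T^*M\setminus0$ need not a priori be injective, and may be homogeneous of a degree $d>1$. Degree two really occurs, for a disconnected $N$ or when $\rank W=2\rank V$. We show that $\dim N=d\dim M$. In the scalar case we then exclude $d>1$ by combining the index theorem with the topology of Lagrangian torus fibrations.

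Two questions are left open for $\rank W<2\rank V$. We do not know whether $d>1$ is possible for systems when $L$ fails to preserve the operators of order zero. Nor do we know whether a non-zero homomorphism can have a kernel; we prove that such a homomorphism could be neither continuous nor order-preserving.

The theorem is stated in Section~\ref{S1}. Section~\ref{S2} constructs intertwining operators from the smoothing ideal, and Section~\ref{S3} analyses the induced map on full symbols. These are combined in Section~\ref{S4} to produce the canonical transformation. In Section~\ref{S5} the intertwining operators are shown to be Fourier integral operators, and in Section~\ref{S6} the condition on the dimensions is removed for scalar operators. Examples follow in Section~\ref{S7}. The appendix contains two lemmas on smooth families of functionals.

\section{Embeddings of pseudodifferential algebras}\label{S1}

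Throughout, $M$ and $N$ are compact connected manifolds without boundary, of dimensions $n,m\ge1$, and $V$, $W$ are complex vector bundles over them, of ranks $r,\rho\ge1$. Homomorphisms are complex linear, but need not be unital or continuous. For a homogeneous canonical diffeomorphism $\kappa$, let $\cF^s(\kappa)$ be the space of classical Fourier integral operators of complex order $s$ associated to $\kappa$, and put $\cF^{s+\bbZ}=\bigcup_{j\in\bbZ}\cF^{s+j}$. On the circle, whose cosphere bundle is disconnected, $s$ may take a different value on each component. For the standard calculus we refer to \cite{Ho}.

\begin{theorem}\label{main}
Let $L:\Psi^\bbZ(M;V)\to\Psi^\bbZ(N;W)$ be an injective homomorphism, where $\rho<2r$. Then $r\le\rho$, and there are integers $d\ge1$ and $c$ such that $m=dn$ and $L(\Psi^j)\subset\Psi^{dj+c}$ for all $j$. Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
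\item $m<2n$;
\item $V$ and $W$ are line bundles;
\item $L(\Psi^0)\subset\Psi^0$.
\end{enumerate}
Then $m=n$, and there are a canonical diffeomorphism $\kappa:T^*N\setminus0\to T^*M\setminus0$ and operators $F\in\cF^{s+\bbZ}(\kappa^{-1};V,W)$, $G\in\cF^{-s+\bbZ}(\kappa;W,V)$ such that
\begin{equation}\label{FAG}
GF=\Id,\qquad L(A)=FAG\quad\forall\ A\in\Psi^\bbZ(M;V).
\end{equation}
The pair is unique up to $(F,G)\mapsto(zF,z^{-1}G)$, $z\in\bbC^*$. In cases {\rm(b)} and {\rm(c)}, $s$ can be chosen so that $F\in\cF^s$ and $G\in\cF^{-s}$.

Injectivity is automatic if $L\ne0$ and either $L(\Psi^j)\subset\Psi^j$ for all $j$, or $A\mapsto L(A)w$ is continuous from $\Psi^0$ to $L^2$ for each smooth section $w$.
\end{theorem}

\noindent Conversely, any such pair with $GF=\Id$ defines an embedding. The theorem of \cite{MM} treats the case in which $L$ is bijective and order-preserving.

\begin{corollary}
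In cases {\rm(a)--(c)} the range of $L$ is $L(\Id)\Psi^\bbZ(N;W)L(\Id)$. In particular, every injective unital endomorphism of $\Psi^\bbZ(M;V)$ is an automorphism. For arbitrary ranks and dimensions, every isomorphism $\Psi^\bbZ(M;V)\to\Psi^\bbZ(N;W)$ is conjugation by an invertible Fourier integral operator.
\end{corollary}

\begin{proof}
If $B\in\Psi^\bbZ(N;W)$ then $GBF\in\Psi^\bbZ(M;V)$ has image $L(\Id)BL(\Id)$. For an isomorphism, the theorem applies to $L$ or to $L^{-1}$ and gives $r=\rho$. Then (a) holds for one of the two.
\end{proof}

We now fix notation. Choose metrics on the manifolds and bundles. Let $Q\in\Psi^1(M;V)$ be positive and invertible with principal symbol $|\xi|$. Let $u_1,u_2,\dots$ be an orthonormal basis of eigensections, with eigenvalues $\mu_1\le\mu_2\le\cdots$. In this basis smooth sections are the rapidly decreasing sequences, and smoothing operators are the rapidly decreasing matrices. Write $u\otimes v^*$ for the operator $w\mapsto(w,v)u$, and $\equiv$ for equality modulo smoothing operators. Call an operator \emph{regular} if it and its adjoint are continuous on smooth sections. A regular operator is bounded $H^t\to L^2$ and $L^2\to H^{-t}$ for large $t$, and its composites with smoothing operators are smoothing.

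A \emph{formal symbol} on an open subset of a cosphere bundle is, in local coordinates, a series $a=\sum_{j\le j_0}a_j$ of homogeneous terms. Juxtaposition denotes the composition product
\begin{equation}\label{star}
ab=\sum_\gamma\frac1{\gamma!}\,\pa_\xi^\gamma a\cdot D_x^\gamma b.
\end{equation}
The \emph{coefficients} of a matrix $a$ of formal symbols are the entries of the $\pa_x^\alpha\pa_\xi^\beta a_j$, restricted to $|\xi|=1$. We say that $a$ is \emph{flat} at a point if all its coefficients vanish there. The operators flat at a given point form a two-sided ideal, and the set on which a given operator is flat is closed.

A scalar symbol which is not identically zero is elliptic, hence invertible, on some non-empty open set. Gaussian elimination therefore brings any matrix of symbols to the form $\left(\begin{smallmatrix}1_t&0\\0&0\end{smallmatrix}\right)$, by invertible row and column operations, after passing to a smaller non-empty open set. In particular an invertible $l\times l$ matrix cannot factor through $\rho<l$ columns.

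\begin{lemma}\label{rank}
Let $X_i,Y_i\in\Psi^\bbZ(N;W)$, $1\le i\le l$, satisfy $X_iY_j\equiv0$ for $i\ne j$. If there is a point at which none of the $X_iY_i$ is flat, then $l\le\rho$.
\end{lemma}

\begin{proof}
None of the $X_iY_i$ is flat anywhere in a neighbourhood of the point. Shrinking this $l$ times gives a non-empty open set on which, for each $i$, some row of $X_i$ times some column of $Y_i$ is invertible. These rows and columns factor an invertible diagonal $l\times l$ matrix through $\rho$ columns.
\end{proof}

\begin{lemma}\label{finite}
A representation of $\Psi^\bbZ(M;V)$ in which $\Id$ has finite rank is zero.
\end{lemma}

\begin{proof}
If $\psi,\psi'$ are cutoffs in a trivializing chart with $\psi'=1$ near the support of $\psi$, then $\psi=[\psi\pa_{x_1},\psi'x_1]$. So $\Id$ is a finite sum of commutators, and its image is an idempotent of trace zero.
\end{proof}

\section{Homomorphisms on smoothing operators}\label{S2}

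In this section the ranks and dimensions are arbitrary. As in \cite{DS,MM}, we begin with Eidelheit's use of operators of rank one \cite{Ei}. Since $L$ is not onto, continuity is obtained from gliding hump arguments of the kind introduced by Bade and Curtis \cite{BC} and Johnson \cite{Joh}.

\begin{proposition}\label{smoothing}
Any homomorphism $L:\Psi^\bbZ(M;V)\to\Psi^\bbZ(N;W)$ maps $\Psi^{-\infty}$ into $\Psi^{-\infty}$. There are an integer $k\ge0$ and regular operators $F_j,G_j$, $1\le j\le k$, such that
\begin{equation}\label{inter}
G_iF_j=\delta_{ij}\Id,\qquad L(A)F_j=F_jA,\qquad G_jL(A)=AG_j,
\end{equation}
and such that
\[
L_1(A)=L(A)-\sum_jF_jAG_j
\]
is a representation vanishing on $\Psi^{-\infty}(M;V)$. Moreover $L$ is injective if and only if $k\ge1$.
\end{proposition}

\begin{proof}
A bounded set of smooth sections is dominated by a single positive rapidly decreasing sequence $(a_j)$. It is therefore the image of a bounded set under the smoothing operator $\operatorname{diag}(a_j^{1/2})$. In the same way each smoothing operator is a product $A_1A_2$ of two smoothing operators.

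The isometries $T_lu_j=u_{2^l(2j-1)}$ are regular and have orthogonal ranges. Applying Lemma~\ref{rank} to $L(A_1T_l^*)$ and $L(T_lA_2)$, $1\le l\le\rho+1$, shows that $L(A_1A_2)$ is flat everywhere, and hence smoothing.

Thus $L(u_1\otimes u_1^*)$ is a smoothing idempotent. It has the form $\sum_{j=1}^kw_j\otimes w_j'^*$, with smooth sections satisfying $(w_j,w_i')=\delta_{ij}$. Define linear maps on smooth sections by
\[
F_ju=L(u\otimes u_1^*)w_j,\qquad H_ju=L(u_1\otimes u^*)^*w_j'.
\]
Multiplicativity gives $L(A)F_j=F_jA$, $L(A)^*H_j=H_jA^*$ and
\begin{equation}\label{rankone}
(F_ju,H_iv)=\delta_{ij}(u,v),\qquad L(u\otimes v^*)=\sum_jF_ju\otimes(H_jv)^*.
\end{equation}

Let $K$ be smoothing, and suppose that $F_jK$ is not continuous from $\CI$ to some $H^t$. Choose $v_l$ tending to zero so fast that $v=\sum T_lv_l$ converges in $\CI$, but with
\[
\|F_jKv_l\|_{H^t}>l\,\|L(KT_l^*)\|_{L^2\to H^t}.
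\]
Since $F_jKv_l=L(KT_l^*)F_jv$, this is impossible for $l>\|F_jv\|$. So each $F_jK$ is continuous. By the first paragraph $F_j$ preserves bounded sets, and is therefore continuous. The same argument for the homomorphism $L^\dagger(A)=L(A^*)^*$ applies to $H_j$.

Set $G_j=H_j^*$, acting on distributions. Then \eqref{inter} holds, and $G_j:L^2\to H^{-t}$ is bounded for some $t$. Since $Q^lG_j=G_jL(Q^l)$ for all $l$, $G_j$ is continuous on smooth sections. The same holds for $F_j^*$, so all these operators are regular.

The idempotent $\Pi=\sum F_jG_j$ commutes with $L$, and $L_1(A)=L(A)(\Id-\Pi)$. So $L_1$ is a representation, and by \eqref{rankone} it vanishes on smoothing operators of finite rank. We finish with the almost disjoint families familiar from the Calkin algebra. For $0<\alpha<1$ let $S_\alpha u_j=u_{j^2+\lfloor\alpha j\rfloor}$. These are regular isometries, and $S_\alpha^*S_\beta$ has finite rank for $\alpha\neq\beta$. Suppose that $L_1(A_1A_2)w\ne0$ with $A_1,A_2$ smoothing. Then the continuous operator $L_1(A_1S_\alpha^*)$ annihilates $L_1(S_\beta A_2)w$ exactly when $\beta\ne\alpha$. These vectors form an uncountable discrete subset of the separable metrizable space $\CI(N;W)$, which is impossible.

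Finally, if $k\ge1$ then $A=G_1L(A)F_1$, while if $k=0$ then $L(u_1\otimes u_1^*)=0$.
\end{proof}

\begin{lemma}\label{Sigma}
If $L$ is continuous in the sense of Theorem~\ref{main}, then $L_1=0$. If $L(\Psi^0)\subset\Psi^c$ for some $c$, there is a finite set $\Sigma\subset S^*M$ such that
\begin{equation}\label{off}
L(A)=\sum_jF_jAG_j\quad\text{whenever }\WF'(A)\cap\Sigma=\emptyset.
\end{equation}
\end{lemma}

\begin{proof}
For arbitrary constants $t_j$, the operators $t_jQ^{-j}$ can be changed by smoothing operators so as to tend to zero in $\Psi^0$. In the continuous case it follows that $t_jL_1(Q^{-j})w\to0$. Hence $L_1(Q^{-j})w=0$ for large $j$, and so $L_1(\Id)w=0$.

For the second statement, let $\Sigma$ consist of the points every neighbourhood of which contains $\WF'(A)$ for some $A$ with $L_1(A)\neq0$. A microlocal partition of unity gives \eqref{off}. If $\Sigma$ is infinite, there are disjoint open sets $O_j$, $j\in\bbN$, and operators $A_j$ with $\WF'(A_j)\subset O_j$ and $L_1(A_j)\ne0$. Multiplying by powers of $Q$, we may suppose that $A_j\in\Psi^{-j}$.

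Choose $\Theta_j$ with $\WF'(\Theta_j)\subset O_j$ and $\Theta_jA_j\equiv A_j$, and smooth sections with $(L_1(A_j)v_j,v_j')=1$. For any constants $t_j$, an asymptotic sum $A\sim\sum t_jA_j$ satisfies $\Theta_jA\equiv t_jA_j$. Thus
\[
|t_j|=|(L(A)(\Id-\Pi)v_j,L_1(\Theta_j)^*v_j')|\le C_j\|L(A)\|_{H^c\to L^2},
\]
with $C_j>0$ independent of the constants. Taking $t_j=jC_j$ gives a contradiction.
\end{proof}

\section{Homomorphisms of formal pseudodifferential operators}\label{S3}

From here to the end of Section~\ref{S6}, $\rho<2r$ and $L\ne0$. Let $Y\subset S^*N$ be the set where $L(\Id)$ is not flat. It is non-empty by Lemma~\ref{finite}. Although $L(\Id)$ may have positive order, the following holds.

\begin{lemma}
The set $Y$ is open and closed.
\end{lemma}

\begin{proof}
Let $e$ be the symbol of $L(\Id)$ on a coordinate set $U$. As in Fedosov's grading of the Weyl algebra, give the coefficient $\pa_y^\alpha\pa_\eta^\beta e_j$ the weight $|\alpha|+|\beta|-2j$. By \eqref{star}, each coefficient of a product is a finite linear combination of products of coefficients, and the weights add.

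Let $I\subset\CI(U)$ be the ideal generated by the finitely many coefficients of $e$ of weight at most zero. Since $e=e^t$ for arbitrarily large $t$, every coefficient of $e$ lies in $I$. Then $e=e^2$ gives $I=I^2$. By Nakayama's lemma $I$ is generated by an idempotent function, which is locally constant. Its zero set is $U\setminus Y$.
\end{proof}

So every $L(A)$ has vanishing symbol outside $Y$. Fix a finite atlas of $M$ trivializing $V$, and write $E_{ij}$ for the local matrix units.

\begin{lemma}
There is a continuous map $\chi:Y\to S^*M$ such that the germ at $q$ of the symbol of $L(A)$ depends only on the germ at $\chi(q)$ of the symbol of $A$.
\end{lemma}

\begin{proof}
For $q\in Y$ let $J_q$ be the ideal of those $A$ for which $L(A)$ is flat at $q$. It is proper and contains $\Psi^{-\infty}$. Say that $p\in S^*M$ is attached to $q$ if no element of $J_q$ equals $\Id$ microlocally near $p$. By a partition of unity, $A\in J_q$ whenever $\WF'(A)$ contains no point attached to $q$. In particular there is an attached point $p$.

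Let $\theta$ be a scalar symbol with small support, equal to $1$ near $p$. Put $X_i=L(\theta E_{1i})$ and $Y_i=L(\theta E_{i1})$, so that $X_iY_j\equiv\delta_{ij}L(\theta^2E_{11})$. Here $\theta^2E_{11}\notin J_q$, because the ideal it generates contains $\theta^4\Id$ modulo smoothing operators. Two attached points would give $2r$ such pairs, contradicting Lemma~\ref{rank}. So there is exactly one, $\chi(q)$.

If $A=\Id$ near $\chi(q)$, then $A\notin J_{q'}$ for all $q'$ near $q$, so $\chi(q')\in\WF'(A)$. This proves continuity. If the symbol of $A$ vanishes near $\chi(q)$, it follows that $L(A)$ is flat at all points near $q$.
\end{proof}

Thus $L$ can be applied to locally defined symbols. Call a non-empty connected open set $U\subset Y$ \emph{good} if $U$ and $\chi(U)$ lie over trivializing charts and
\begin{equation}\label{normal}
L(a)=f\,\phi(a)\,g,\qquad gf=1_r\quad\text{on }U.
\end{equation}
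Here $f$ and $g$ are $\rho\times r$ and $r\times\rho$ matrices of symbols of order at most $c_0$. The map $\phi$ is a unital homomorphism of sheaves, taking scalar germs at $\chi(q)$ to scalar germs at $q$, and is applied to matrices entry by entry. The constant $c_0$ is fixed by the next lemma.

\begin{lemma}\label{good}
For some $c_0$ the good sets have dense union in $Y$; in particular $r\le\rho$. In cases {\rm(b)} and {\rm(c)} they cover $Y$, with $c_0=0$.
\end{lemma}

\begin{proof}
Let $c_1$ bound the orders of the $L(E_{ij})$ for the finite atlas. The idempotent $e=L(E_{11})$ is nowhere flat on its domain in $Y$. By Gaussian elimination, any open set contains a smaller one on which $e=f_0g_0$, with $f_0$ a left invertible $\rho\times t$ matrix, $g_0$ a right invertible $t\times\rho$ matrix and $t\ge1$. From $e^2=e$ we get $g_0f_0=1_t$.

Let $f$ have the blocks of columns $L(E_{i1})f_0$, and let $g$ have the blocks of rows $g_0L(E_{1i})$. Then $gf=1_{rt}$, so $rt\le\rho$ and $t=1$. Now \eqref{normal} holds with $\phi(a)=g_0L(aE_{11})f_0$. Shrink the set until the leading terms of the column $f_0$ and the row $g_0$ vanish nowhere. Their orders then add up to that of $e$. Multiplying by an elliptic scalar and its inverse, we can make $f_0$ of order zero. Hence $c_0=2c_1$ suffices.

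In case (c), the rank $t$ of the idempotent $\sigma_0(e)(q)$ satisfies $0<rt\le\rho$, so $t=1$ at every point. Choose a constant row $v'$ and column $v$ with $v'ev$ elliptic at $q$. Put $f_0=ev$ and $g_0=(v'ev)^{-1}v'e$. Then $e-f_0g_0$ is an idempotent of negative order, so it vanishes, and we proceed as before. In case (b), Lemma~\ref{rank} applied to $L(\Id)$ and $\Id-L(\Id)$ shows that $L(\Id)=1$ on $Y$, and we take $f=g=1$.
\end{proof}

The use of the spectrum in the next proof is as in \cite[Lemma 4.2.1]{DP}.

\begin{lemma}\label{scalar}
On a good set there are an integer $d\ge1$ and a smooth function $\lambda$, with values in $\bbC^*$, such that $\phi$ takes symbols of order $j$ to symbols of order $dj$ and
\begin{equation}\label{principal}
\sigma_{dj}(\phi(a))=(\lambda|\eta|^d)^j\,\chi^*\big(\sigma_j(a)|_{|\xi|=1}\big).
\end{equation}
On the overlap of two good sets the homomorphisms $\phi$ are conjugate by an elliptic scalar symbol, so $d$ and $\lambda$ agree.
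\end{lemma}

\begin{proof}
First, an invertible scalar germ is elliptic. Indeed, the largest $j$ for which $a_j$ is not flat at a point is lower semicontinuous in the point, and is additive under products. If $ab=1$, it is therefore locally constant for both $a$ and $b$, and their leading terms have product $1$.

An elliptic germ of order zero has a $t$-th root for every $t$, by successive approximation. Its image under $\phi$ is elliptic, of an order divisible by every $t$, and hence of order zero. Let $a$ have order at most zero, and apply this to $a-z$ for all $z\ne\sigma_0(a)(\chi(q))$. It follows that $\phi(a)$ has order at most zero and that $\sigma_0(\phi(a))(q)=\sigma_0(a)(\chi(q))$. So $\phi(|\xi|^{-1})$ is elliptic of some negative order $-d$, and \eqref{principal} follows by multiplicativity.

A change of trivialization of $V$ can be absorbed in $f$ and $g$. Given two forms \eqref{normal} in the same trivialization, $g'f$ is invertible and conjugates $\phi$ to $\phi'$. It commutes with the $E_{ij}$, so it is scalar.
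\end{proof}

Order can be tested on a dense set, so $L(\Psi^0)\subset\Psi^{2c_0}$. Thus \eqref{off} always holds, and (b) implies (c).

We can now prove the last sentence of Theorem~\ref{main}. If $L$ is not injective then $L=L_1$, so by Lemma~\ref{Sigma} it is not continuous and $\chi(Y)\subset\Sigma$. On a good set, $\phi(x_1)$ is then a constant plus a symbol of order $-1$. If $L$ preserved order we would have $dj\le j+2c_0$ for all $j>0$, so $d=1$. But then $1=i[\phi(\xi_1),\phi(x_1)]$ would have order $-1$.

\begin{proposition}\label{smooth}
The map $\chi$ is smooth, $d$ extends to a locally constant function on $Y$, and $\lambda$ extends to a smooth map $Y\to\bbC^*$.
\end{proposition}

\begin{proof}
Let $b$ be an elliptic scalar symbol with leading term $b_0$. For $j\in\bbZ$, write the term of $b^j$ lying $\nu$ degrees below the top as $b_0^j\cdot c_\nu(j)$, the power and product here being pointwise. Then $c_\nu(j)$ is a polynomial in $j$ of degree at most $2\nu$. Indeed, by induction on $\nu$, the identity $b^{j+1}=b^jb$ and \eqref{star} show that $c_\nu(j+1)-c_\nu(j)$ is a polynomial of degree less than $2\nu$.

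Fix $q\in Y$ and a coefficient $\ell$ such that $\ell(L(\Id))$ does not vanish near $q$. Let $a$ be an elliptic scalar symbol of order $t$ near $\chi(q)$. For a positive integer $d$, define functionals on $\bbC[z,z^{-1}]$, depending smoothly on $q'$ near $q$, by
\[
\delta_{q'}(z^j)=\ell\big(|\eta|^{-dtj}\cdot L(a^j1_r)\big)(q').
\]
Then $\delta_{q'}(1)\ne0$. Consider a good set with this value of $d$, and let $u$ be the restriction of $\sigma_{dt}(\phi(a))$ to $|\eta|=1$. By \eqref{normal} and the first paragraph, $\delta_{q'}(z^j)$ is $u(q')^j$ times a polynomial in $j$. Its degree is bounded by a number $\nu$ depending only on $\ell$ and $c_0$. Equivalently,
\begin{equation}\label{annih}
\delta_{q'}\text{ annihilates the ideal generated by }(z-u(q'))^{\nu+1}.
\end{equation}

Only finitely many values of $d$ occur, since $\phi(Q)=gL(Q)f$ has bounded order. Suppose that $q$ is a limit of points of good sets with the value $d$, and also of good sets with a value $d'<d$. Take $t=1$. On the latter sets $\delta_{q'}(z^j)=0$ for all $j$ beyond a fixed bound, and so the same is true at $q$. Normalizing the linear factor in \eqref{annih} and passing to a limit shows that $\delta_q$ annihilates the ideal generated by some $(\alpha z-\beta)^{\nu+1}\ne0$. A sequence on $\bbZ$ which satisfies a non-trivial linear recurrence with constant coefficients, and vanishes for large $j$, is zero. This contradicts $\delta_q(1)\ne0$, so $d$ is locally constant.

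Now \eqref{annih} holds on a dense set near $q$, and Lemma~\ref{A1} shows that $u$ extends smoothly. Taking $t=0$ shows that the continuous map $\chi$ is smooth. Taking $a=|\xi|$ and its inverse shows that $\lambda$ and $1/\lambda$ extend smoothly.
\end{proof}

\section{The canonical transformation of an embedding}\label{S4}

From now on $L$ is injective. If $\WF'(A)$ misses the compact set $\chi(Y)$, then $L(A)$ is smoothing, and so is $A=G_1L(A)F_1$. Hence $\chi$ is onto, and $n\le m$ by Sard's theorem. If $m\ge2$ then $Y=S^*N$ is connected, so $S^*M$ is connected and $n\ge2$. If $m=1$ then $n=1$, and each cosphere bundle has two components. In either case $Y=S^*N$, and $\chi$ induces a bijection on components.

\begin{lemma}
On each component, $m=dn$.
\end{lemma}

\begin{proof}
We use the Weyl law of Birman and Solomyak (\cite{BS}; see also \cite[Theorem A]{Po}). A classical operator of order $-t<0$ on a compact $n$-manifold, with principal symbol not identically zero, has $l$-th singular value asymptotic to $Cl^{-t/n}$ with $C>0$.

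Let $A\in\Psi^0$ equal $\Id$ on some open set, with $\WF'(A)$ lying in one component and missing $\Sigma$. Put $A_j=AQ^{-j}$. By \eqref{normal} and \eqref{principal}, the exact order of $L(A_j)$ is $-dj+O(1)$. Let $\Lambda$ be the analogue of $Q$ on $N$. For a fixed large $t$,
\begin{align*}
Q^{-t}A_jQ^{-t}&=(Q^{-t}G_1)L(A_j)(F_1Q^{-t}),\\
\Lambda^{-t}L(A_j)\Lambda^{-t}&=\sum_i(\Lambda^{-t}F_i)A_j(G_i\Lambda^{-t}),
\end{align*}
and the outer factors on the right are bounded on $L^2$. Comparing singular values gives $j/n=dj/m+O(1)$ as $j\to\infty$.
\end{proof}

This proves the first assertions of Theorem~\ref{main}, with $c=2c_0$, and shows that $d=1$ in case (a). Put $Y_0=S^*N\setminus\chi^{-1}(\Sigma)$. The next lemma is a microlocal form of the spectral argument used in \cite{MM} to exclude anticanonical maps.

\begin{lemma}
The function $\lambda$ is real and positive on $Y_0$.
\end{lemma}

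\begin{proof}
Otherwise there are a good set $U$, with closure in $Y_0$, and $\omega\in\bbC$ such that $\re\omega<0$ and $\re(\omega\lambda)>0$ on $U$. After shrinking $U$, extend $g$ to a global operator. Extend $\omega\phi(Q)$ to $P\in\Psi^d(N;\bbC^r)$ whose principal symbol is scalar with positive real part. G\aa rding's inequality, ellipticity and interpolation give
\[
\mu^{1/d}\|v\|_{H^{d-1}}\le C\|(P-\omega\mu)v\|\quad\text{for large }\mu>0.
\]

Let $v_j=gF_iu_j$, and let $\Theta\in\Psi^0$ have $\WF'(\Theta)\subset U$. Then
\[
\Theta(P-\omega\mu_j)v_j=\Theta\big(Pg-\omega gL(Q)\big)F_iu_j
\]
decreases rapidly in $j$, because the operator on the right is smoothing. So, for another cutoff $\Theta'$ of the same kind,
\[
\mu_j^{1/d}\|\Theta v_j\|_{H^{d-1}}\le C\|[P,\Theta]v_j\|+O(j^{-\infty})
\le C'\|\Theta'v_j\|_{H^{d-1}}+O(j^{-\infty}).
\]
Every Sobolev norm of $v_j$ grows at most polynomially. By iteration and interpolation, $\Theta v_j$ decreases rapidly in $\CI$. That is, $\Theta gF_i$ is smoothing.

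Take $A=\Id$ near $\chi(\overline U)$, with $\WF'(A)$ missing $\Sigma$. By \eqref{off}, $\Theta g\equiv\Theta gL(A)\equiv0$. This contradicts $gf=1_r$.
\end{proof}

Regard $\chi$ as taking values in unit covectors, and define
\[
\kappa=|\lambda|\,|\eta|^d\,\chi:T^*N\setminus0\longrightarrow T^*M\setminus0.
\]
This map is smooth, proper and homogeneous of degree $d$. Over $Y_0$, $\phi$ acts on principal symbols by $\kappa^*$. If scalar symbols $a,b$ have orders $j,j'$, then $[\phi(a),\phi(b)]=\phi([a,b])$ has order at most $dj+dj'-d$. Comparing terms of degree $dj+dj'-1$ gives, for homogeneous functions $a$ and $b$,
\begin{equation}\label{Poisson}
\{\kappa^*a,\kappa^*b\}=\begin{cases}\kappa^*\{a,b\}&\text{if }d=1,\\0&\text{if }d\ge2,\end{cases}
\qquad\text{over }\overline{Y_0}.
\end{equation}
Note also that
\begin{equation}\label{dense}
\text{if $\chi$ is a submersion at each point of $\overline{Y_0}$, then $\overline{Y_0}=S^*N$.}
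\end{equation}
Indeed $\chi^{-1}(\Sigma)$ is then nowhere dense near $\overline{Y_0}$, so $\overline{Y_0}$ is open, and it meets every component.

To show that the fibres of $\chi$ are connected we use a commutator argument in the manner of Beals \cite{Be}. It is set up so as to serve again in Section~\ref{S5}. Let $O\subset S^*M$ be a small open set, and let $L'$ be a homomorphism of sheaves on $O$ from $r\times r$ matrices of formal symbols to square matrices of some size. Let $T$ be a regular operator on $M$, between bundles of the corresponding ranks, such that
\begin{equation}\label{T}
\Op(b)TA\equiv\Op(bL'(A))T
\end{equation}
for all $A$ and all symbols $b$ compactly supported in $O$.

Taking $A$ to be a cutoff function shows that $\Op(b)T$ has, modulo smoothing operators, a kernel compactly supported in a chart. It therefore has a smooth full symbol $[b]=e^{-ix\cdot\xi}\Op(b)Te^{ix\cdot\xi}$, defined modulo Schwartz functions. Since $T$ is regular,
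\begin{equation}\label{bound}
\text{for each $c$ there is a $t$ with }[b]=O(|\xi|^t)\text{ for all $b$ of order at most $c$}.
\end{equation}
Composing $\Op(b)T$ on either side with $x_j$ and $D_{x_j}$ shows that $D[b]=[\widehat Db]$ for $D=\xi_j$, $\pa_{x_j}$, $\pa_{\xi_j}$, where
\begin{equation}\label{hat}
\widehat\xi_jb=bL'(\xi_j),\qquad
\widehat\pa_{x_j}b=i\big(\xi_jb-bL'(\xi_j)\big),\qquad
\widehat\pa_{\xi_j}b=i\big(bL'(x_j)-x_jb\big).
\end{equation}
The identity $D[b]=[\widehat Db]$ extends to linear combinations of words in these operators.

\begin{lemma}\label{constant}
Let $O$ be connected, and suppose \eqref{T} holds with $L'$ the identity. Then there is $z\in\bbC$ with $\Op(b)T\equiv z\Op(b)$ for all such $b$.
\end{lemma}

\begin{proof}
Here $\widehat D=D$. Apply \eqref{bound} to $\xi^\gamma\cdot\pa_x^\alpha\pa_\xi^\beta b$ with $|\gamma|\le|\beta|$. This shows that $[b]$ is a symbol of type $(1,0)$, so $T$ is microlocally pseudodifferential on $O$. Where $b=1$, the first derivatives $[\pa b]$ of $[b]$ decrease rapidly. So the symbol of $T$ is a locally constant matrix modulo $S^{-\infty}$. It commutes with the $E_{ij}$, so it is scalar.
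\end{proof}

\begin{proposition}\label{connected}
If $\chi$ is a submersion then its fibres are connected.
\end{proposition}

\begin{proof}
The components of the fibres form a finite covering $B\to S^*M$, which has one component over each component of $S^*M$. Let $O$ be a small ball, with sheets $O_1,\dots,O_\nu$ above it. Choose $\Theta_\alpha\in\Psi^0(N;W)$ equal to $\Id$ over $O_\alpha$ and to $0$ over the other sheets. If $\WF'(\Theta)\subset O$, then by \eqref{inter}
\[
\Theta[G_i\Theta_\alpha F_j,A]=G_iL(\Theta)[\Theta_\alpha,L(A)]F_j\equiv0.
\]
By Lemma~\ref{constant}, $(G_i\Theta_\alpha F_j)_{i,j}$ is microlocally on $O$ a constant $k\times k$ matrix $P_\alpha$.

Since $\Theta G_i\Theta_\alpha F_j=G_iL(\Theta)\Theta_\alpha F_j$, this matrix is independent of the choice of $\Theta_\alpha$ and unchanged on shrinking $O$. So it defines a locally constant function on $B$, and the $P_\alpha$ are all equal. Their sum is $1_k$, so each is $\nu^{-1}1_k$. But if $O$ misses $\Sigma$ and $\alpha\ne\beta$, then \eqref{off} gives
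\[
(P_\alpha P_\beta)_{il}\Theta\equiv\sum_jG_i\Theta_\alpha F_j\Theta G_j\Theta_\beta F_l
=G_i\Theta_\alpha L(\Theta)\Theta_\beta F_l\equiv0.
\]
Hence $\nu=1$.
\end{proof}

If $d=1$, then $m=n$ and \eqref{Poisson} shows that $d\kappa$ is symplectic over $\overline{Y_0}$. By \eqref{dense} this holds everywhere. Proposition~\ref{connected} then shows that \emph{$\kappa$ is a canonical diffeomorphism}.

\section{The intertwining Fourier integral operators}\label{S5}

In this section $d=1$.

\begin{proposition}\label{FIO}
Each $F_j$ lies in some $\cF^{s+\bbZ}(\kappa^{-1})$, and each $G_j$ in some $\cF^{s'+\bbZ}(\kappa)$.
\end{proposition}

\begin{proof}
The embedding $L^\dagger$ has the same map $\chi$, and hence the same $\kappa$, and its intertwining operators are the $G_j^*$. So it suffices to treat $F_j$.

Fix $q\in S^*N$. Let $\Phi$ be a scalar classical Fourier integral operator of order zero associated to $\kappa$, microlocalized near $q$ and elliptic there. Trivialize $W$ locally, and put $T=\Phi F_j$ and $L'(a)=\Phi L(a)\Phi^{-1}$, where the inverse is microlocal. Then \eqref{T} holds on a neighbourhood $O$ of $\chi(q)$. Transport the good sets and the forms \eqref{normal} to $O$ by $\Phi$. By Egorov's theorem, $\phi$ now preserves orders and principal symbols.

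We first recall the local argument of \cite{DS}. Write $\phi(\xi_l)=\xi_l+\alpha_l$ and $\phi(x_l)=x_l+\beta_l$, with $\alpha_l$ of order $-\nu$ and $\beta_l$ of order $-\nu-1$; initially $\nu=0$. The commutation relations say that
\[
\sum_l\big(\sigma_{-\nu}(\alpha_l)\,dx_l-\sigma_{-\nu-1}(\beta_l)\,d\xi_l\big)
\]
is closed. On a contractible good set it equals $d\psi$, where $\psi$ is homogeneous of degree $-\nu$, apart from a constant multiple of $\log|\xi|$ when $\nu=0$. Conjugation by $e^{i\psi}$ then increases $\nu$ by one. In the limit we obtain an elliptic scalar symbol $w$, of some complex order $s$, with $\phi(a)=waw^{-1}$ for $a=x_l,\xi_l$. With $\tilde f=fw$ and $\tilde g=w^{-1}g$,
\begin{equation}\label{inner}
\tilde g\tilde f=1_r,\qquad L'(a)=\tilde fa\tilde g\quad\text{for }a=x_l,\ \xi_l,\ E_{il}.
\end{equation}
Given $\phi$, the symbol $w$ is unique up to a constant factor. So the class of $s$ in $\bbC/\bbZ$ is independent of the choices of $\phi$ and $\Phi$.

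Put $e=L'(1)$. If $b=be$, then \eqref{hat} and \eqref{inner} give
\begin{equation}\label{Dhat}
\widehat Db=D(b\tilde f)\,\tilde g\quad\text{on these good sets}.
\end{equation}
The left side is defined on all of $O$, although $\tilde f$ and $\tilde g$ are not.

Let $R=\xi\cdot\pa_\xi$, and choose a coefficient $\ell$ with $\ell(e)\neq0$ at $\chi(q)$. For a polynomial $P$, put $\delta_p(P)=\ell(P(\widehat R)e)(p)$, which is smooth in $p\in O$. On a good set it equals $\ell((P(R)\tilde f)\tilde g)$, and so has the form
\[
\delta_p(P)=\sum_{i=0}^{\nu}\gamma_i(p)P(s+c_0-i),
\]
with $\nu$ depending only on $\ell$ and $c_0$. By Lemma~\ref{A2}, after shrinking $O$, the numbers $s$ are bounded and congruent modulo $\bbZ$. So there are $s_0\in\bbC$ and $c\in\bbZ$ such that, on all these good sets, the terms of $\tilde f$ have degrees in $s_0-\bbN_0$ and those of $\tilde g$ have degrees in $c-s_0-\bbN_0$.

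Take $b=\theta e$, with $\theta$ of order zero and compactly supported in $O$, so that $\Op(b)T\equiv\Op(\theta)T$. Let
\[
P_l(R)=\prod_{0\le i<l}(R-s_0+i),\qquad
D=\xi^\gamma\pa_x^\alpha\pa_\xi^\beta P_l(R),\quad|\gamma|\le|\beta|+l.
\]
The operator $P_l(R)$ removes the first $l$ terms of $b\tilde f$. So by \eqref{Dhat}, $\widehat Db$ has order at most $c$ on a dense set, and hence everywhere. By \eqref{bound} there is a single $t$ such that
\[
P_l(R)[b]\in S^{t-l}_{1,0}\quad\forall\ l\ge0.
\]
We may take $t-\re s_0\notin\bbZ$. Integrating this Euler equation along rays shows that $[b]$ is, modulo $S^{t-l}_{1,0}$, a sum of smooth homogeneous terms of degrees $s_0-i$, $0\le i<l$. Thus $[b]$ is classical of order $s_0$.

Consequently $\Theta F_j\in\cF^{s_0}(\kappa^{-1})$ for every $\Theta\in\Psi^0$ microsupported near $q$. The class of $s_0$ modulo $\bbZ$ is locally constant in $q$, and a partition of unity completes the proof.
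\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} when $d=1$]
On a good set, the symbol $t_j$ of $\Phi F_j$ satisfies $t_ja=L'(a)t_j$. By \eqref{inner}, $\tilde gt_j$ commutes with the $x_l$, $\xi_l$ and $E_{il}$. It is therefore a constant $z_j$, and $t_j=et_j=z_j\tilde f$. If $k\ge2$, some non-trivial combination $F'=\sum a_jF_j$ is microlocally smoothing there. This contradicts $G_iF'=a_i\Id$. So $k=1$, and we write $F=F_1$, $G=G_1$.

Since $GF=\Id$, the orders of $F$ and $G$ are opposite modulo $\bbZ$. Thus $L_1(\Id)=L(\Id)-FG$ is a classical pseudodifferential operator. If $\WF'(A)$ misses $\Sigma$, then $L_1(\Id)L(A)=L_1(A)=0$. Taking $A=\Id$ near $\chi(q)$ shows that the symbol of $L_1(\Id)$ vanishes near each $q$ in the dense set $Y_0$. So $L_1(\Id)$ is a smoothing idempotent, and $L_1=0$ by Lemma~\ref{finite}. This proves \eqref{FAG}. Uniqueness follows by taking $A$ of rank one.

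In cases (b) and (c), the good sets cover $S^*N$ and $f,g$ have order zero. The symbols of $\Phi F$ and $G\Phi^{-1}$ are then $z_1fw$ and $z_1^{-1}w^{-1}g$. They have orders $s$ and $-s$, with nowhere vanishing leading terms. So $s$ is locally constant, and $F\in\cF^s$, $G\in\cF^{-s}$.
\end{proof}

\section{Equality of the dimensions}\label{S6}

Since (b) implies (c), the following completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{done}
If $L(\Psi^0)\subset\Psi^0$ then $d=1$.
\end{proposition}

For the rest of this section suppose that $L(\Psi^0)\subset\Psi^0$ and $d\ge2$. Then $m\geq2$, so $n\ge2$ and $m=dn\ge4$. The good sets cover $S^*N$.

\begin{lemma}
We have $d=2$, and $\Gamma=\pi_1(S^*M)$ is finite.
\end{lemma}

\begin{proof}
By \eqref{normal} and \eqref{principal}, $L$ acts on principal symbols of order zero through an isomorphism $\chi^*\operatorname{End}V\cong\operatorname{End}E$, where $E$ is the range of $\sigma_0(L(\Id))$. Hence $E\cong\chi^*V\otimes\cL$ for a line bundle $\cL$ on $S^*N$.

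Let $u:S^*M\to\mathrm U(n)$ be a map of degree one to $S^{2n-1}$, followed by the Bott generator. Its odd Chern character is a non-zero class $\beta$ of top degree. By the Atiyah--Singer formula \cite{AS}, an operator $A$ on $V\otimes\bbC^n$ with symbol $1_V\otimes u$ has index $\pm r\int\beta\ne0$.

The operator $\tilde A=L(A)+\Id-L(\Id)$ on $W\otimes\bbC^n$ is elliptic. On the range of $\Pi$ it is isomorphic to $k$ copies of $A$. On the range of $L_1(\Id)$ it is invertible, since $L_1$ kills smoothing operators. On the kernel of $L(\Id)$ it is the identity. So its index is non-zero, and the same formula gives
\[
\int_{S^*N}\chi^*\beta\;e^{c_1(\cL)}\operatorname{Td}(TN\otimes\bbC)\ne0.
\]

Since $m\ge4$, the class $c_1(\cL)$ is pulled back from $N$. So the integral of $\chi^*\beta$ along the fibres of $S^*N\to N$ is non-zero. This class has degree $2n-m$. Hence $m=2n$, and $\chi$ restricts on a fibre to a map $S^{2n-1}\to S^*M$ of non-zero degree. This map lifts to the universal cover of $S^*M$, which must therefore be compact.
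\end{proof}

\begin{lemma}
The map $\chi$ is a submersion, and $\overline{Y_0}=S^*N$.
\end{lemma}

\begin{proof}
By \eqref{dense} it suffices to consider $q\in\overline{Y_0}$. Suppose that $d\chi(q)$ is not onto, and put $p=\chi(q)$, a unit covector. Then there is a real function $a$, homogeneous of degree $0$ near $p$, with $a(p)=0$, $da(p)\ne0$ and $d(\chi^*a)(q)=0$. Choose a real $b$, homogeneous of degree $1$, with $\{b,a\}(p)\ne0$. Put $\alpha=\kappa^*a$ and $\beta=\kappa^*b$, and consider the non-empty compact set
\[
C=\{\zeta\in\kappa^{-1}(p):\ \zeta\text{ lies over }\overline{Y_0},\ d\alpha(\zeta)=0\}.
\]

The cone over $Y_0$ is an open union of compact fibres of $\kappa$. By \eqref{Poisson}, the Hamiltonian flow of $\beta$ preserves each of these fibres on which it is defined. So it is complete there and preserves $\alpha$ and $d\alpha$. By continuity the same holds over $\overline{Y_0}$. Hence the flow preserves $C$.

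Regard $a$ and $b$ as scalar symbols, and let $\varsigma$ be the subprincipal symbol of $\phi(a)$. At a double zero of the principal symbol $\alpha$, it is invariant under changes of coordinates and under conjugation by elliptic scalars. By Lemma~\ref{scalar}, it is therefore a well-defined continuous function on $C$.

In terms of local Weyl symbols, the part of degree zero of the identity $i[\phi(b),\phi(a)]=\phi(i[b,a])$ reads
\[
\{\beta,\varsigma\}+\{\sigma_{\mathrm{sub}}(\phi(b)),\alpha\}=\kappa^*\{b,a\}\quad\text{over }\overline{Y_0}.
\]
The second term vanishes on $C$. So along an orbit in $C$, the bounded function $\varsigma$ has the constant non-zero derivative $\{b,a\}(p)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{done}]
By the two lemmas, \eqref{Poisson} and Proposition~\ref{connected}, $\kappa$ is a proper submersion with connected Lagrangian fibres. By the Liouville--Arnold theorem (see \cite{Du}), the fibres are tori $T^m$, and the periods of the canonical $1$-form are local coordinates on the base.

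The periods define a local diffeomorphism $I$ from the universal cover of $T^*M\setminus0$ to $H^1(T^m;\bbR)=\bbR^m$. It is homogeneous of degree $\frac12$ and equivariant for the monodromy action of $\Gamma$. Its radial derivative is $\frac12I$, so $I$ does not vanish. It thus induces a local diffeomorphism from the compact universal cover of $S^*M$ to $S^{m-1}$, which must be a diffeomorphism. Consequently $\Gamma$ acts freely on $\bbR^m\setminus0$. By duality, no $\gamma\ne1$ in $\Gamma$ fixes a non-zero element of $\pi_1(T^m)=\bbZ^m$. Also $\pi_2(S^*M)=0$, so there is an exact sequence
\[
1\longrightarrow\bbZ^m\longrightarrow\pi_1(S^*N)\longrightarrow\Gamma\longrightarrow1,
\]
and the universal cover of $S^*N$ is a bundle over $S^{m-1}$ with contractible fibre.

Since $m\ge4$, this cover is $S^*\widetilde N$, where $\widetilde N$ is the universal cover of $N$. As $\widetilde N$ is not compact, its Euler class vanishes. The Gysin sequence gives
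\[
H^j(S^{m-1};\bbZ)\cong H^j(\widetilde N;\bbZ)\oplus H^{j-m+1}(\widetilde N;\bbZ).
\]
So $\widetilde N$ is acyclic, hence contractible, and $\pi_1(S^*N)=\pi_1(N)$ is torsion-free.

If $\gamma\in\Gamma$ has order $l>1$, the $l$-th power of a lift of $\gamma$ lies in $\bbZ^m$ and is fixed by $\gamma$. It is therefore trivial, which is impossible. Hence $\Gamma=1$ and $S^*M\cong S^{2n-1}$.

No cosphere bundle of a compact manifold is a sphere. Indeed $M$ would be simply connected. The Gysin sequence would then force $H^j(M)=0$ for $0<j<n$ and Euler number $\pm1$, whereas the Euler number of such a manifold is $0$ or $2$.
\end{proof}

\section{Examples}\label{S7}

\subsection{The form of the conclusion}
Conjugation by $\left(\begin{smallmatrix}\Id&Q\\0&\Id\end{smallmatrix}\right)$ is an automorphism of $\Psi^\bbZ(M;V\oplus V)$ which does not preserve order. So in case (a), $F$ need not be elliptic, and the orders of $F$ and $G$ need not be opposite.

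On the circle, let $\Pi_+$ be the projection onto the non-negative Fourier modes and $\Pi_-=\Id-\Pi_+$. The operator $\Pi_++|D|^{1/2}\Pi_-$ shows that the order may depend on the component. The isometry $F=e^{i\theta}\Pi_++\Pi_-$, with $G=F^*$, gives an injective endomorphism which is neither unital nor onto.

\subsection{Bundles of twice the rank}
For every $M$ and $V$,
\[
A\longmapsto\begin{pmatrix}A&[\log Q,A]\\0&A\end{pmatrix}
\]
is a unital, continuous, order-preserving embedding into $\Psi^\bbZ(M;V\oplus V)$ which is not onto. So the theorem fails for $\rho=2r$.

This embedding is not even a direct sum of embeddings of the form \eqref{FAG}. It is obtained from $A\oplus A$ by conjugating with $\Id+E_{12}\log Q$. The operators commuting with its range are therefore the conjugates of constant $2\times2$ matrices. Such a conjugate is classical only if the matrix commutes with $E_{12}$, and the only idempotents of that kind are $0$ and $1$.

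Also, if $\pi:M\to N$ is a double covering, then $\Psi^\bbZ(M;V)\subset\Psi^\bbZ(N;\pi_*V)$. So for $\rho=2r$ the cosphere bundles need not be diffeomorphic, even when $m=n$.

\subsection{An embedding which doubles the order}
Let $\cL$ be a line bundle of degree one and constant curvature on a flat torus $T^2$. We use the classical description of its Landau levels. A multiple $\mathbf a$ of $\bar\pa_\cL$ satisfies $[\mathbf a,\mathbf a^*]=1$ and has one-dimensional kernel. So $\mathbf n=\mathbf a^*\mathbf a$ has simple eigenvalues $0,1,2,\dots$. The operator $S=\mathbf a^*(\mathbf n+1)^{-1/2}\in\Psi^0$ shifts an orthonormal basis of eigensections: $Sw_j=w_{j+1}$.

Let $N$ be the disjoint union of two copies of $T^2$, and define a unitary operator
\[
J:L^2(S^1)\longrightarrow L^2(N;\cL),\qquad e^{ij\theta}\longmapsto(w_j,0),\quad e^{-i(j+1)\theta}\longmapsto(0,w_j),\quad j\ge0.
\]

\begin{proposition}
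Conjugation by $J$ is a unital embedding
\[
\Psi^\bbZ(S^1)\longrightarrow\Psi^\bbZ(N;\cL)\subset\Psi^\bbZ(T^2;\cL\oplus\cL)
\]
which takes $\Psi^j$ into $\Psi^{2j}$, and $|D+\frac12|$ to the second order operator $\mathbf n+\frac12$.
\end{proposition}

\begin{proof}
The last statement is clear from the definition, and shows that $J$ maps $H^t$ onto $H^{2t}$. The projections $\Pi_\pm$ become the characteristic functions of the two components. Multiplication by $e^{i\theta}$ becomes $S\oplus S^*$ plus a smoothing operator of rank one. So $\cos\theta$ and $\sin\theta$ become self-adjoint elements of $\Psi^0(N;\cL)$.

It is standard that a smooth function of such an element $B$ is again in $\Psi^0$. Indeed the transport equations and Duhamel's formula show that each seminorm of $e^{itB}$ grows polynomially in $t$, and Fourier inversion applies. Any smooth function on the circle can be written $h_1(\cos\theta)+\sin\theta\,h_2(\cos\theta)$ with $h_1,h_2$ smooth. So all multiplication operators are mapped into $\Psi^0$.

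Finally, let $A\in\Psi^j(S^1)$. For any $l$, it is a finite sum of terms $h(\theta)\Pi_\pm|D+\frac12|^i$ with $i\le j$, plus a remainder of order $-l$. The image of the remainder maps $H^t$ to $H^{t+2l}$ for all $t$, so its kernel is arbitrarily smooth for large $l$. Hence $JAJ^{-1}$ is the asymptotic sum of the images of the terms, and lies in $\Psi^{2j}$.
\end{proof}

Thus the conclusion $m=n$ in cases (b) and (c) requires $N$ to be connected, and in case (c) it fails for $\rho=2r$.

\appendix
\section{Smooth families of finitely supported functionals}

Let $\Omega$ be an open subset of Euclidean space. Let $\delta_y$, $y\in\Omega$, be linear functionals on $\bbC[z]$ such that $\delta_y(P)$ is smooth in $y$ for every $P$, and $\delta_y(1)$ vanishes nowhere.

We use the following theorem of Joris \cite{Jor}: \emph{if $h:\Omega\to\bbC$ is any function, and $h^i$ and $h^j$ are smooth for two coprime positive integers $i,j$, then $h$ is smooth.} For complex values see \cite{DKP}; the case of several variables follows from that of one by \cite{Bo}. The hypothesis of the next lemma is closely related to the criterion for subintegrality in \cite{RRS}.

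\begin{lemma}\label{A1}
Suppose that, for $y$ in a dense set, $\delta_y$ annihilates the ideal generated by $(z-u(y))^{\nu+1}$, with $\nu$ fixed. Then $u$ extends to a smooth function on $\Omega$.
\end{lemma}

\begin{proof}
At any $y$, a limit of normalized linear factors gives $(\alpha,\beta)\ne0$ such that $\delta_y$ annihilates the ideal generated by $(\alpha z-\beta)^{\nu+1}$. Since $\delta_y(1)\ne0$, we have $\alpha\ne0$. So $u$ can be extended to $\Omega$ in such a way that
\[
\delta_y(P)=\sum_{i=0}^\nu\gamma_i(y)\,P^{(i)}(u(y))/i!
\]
everywhere, for some functions $\gamma_i$. Put $\gamma=\gamma_\nu$.

The Hankel matrices $H_j=(\delta_y(z^{i+i'+j}))_{0\le i,i'\le\nu}$ are smooth in $y$. We have $H_j=H_0Z^j$, where $Z$ is multiplication by $z$ on $\bbC[z]/(z-u)^{\nu+1}$. Passing to the basis $(z-u)^i$ shows that $\det H_0=\pm\gamma^{\nu+1}$, with a sign depending only on $\nu$. Hence
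\[
\operatorname{tr}\big(\operatorname{adj}(H_0)H_j\big)=\pm(\nu+1)\gamma^{\nu+1}u^j
\]
is smooth for every $j\ge0$. Also $\gamma=\delta_y((z-u)^\nu)$ is a polynomial in $u$ with smooth coefficients. So $\gamma^{\nu+2}u^j$ is smooth for every $j$ as well.

By Joris' theorem, with exponents $\nu+1$ and $\nu+2$, each $\gamma u^j$ is smooth. If $\nu\ge1$ we may therefore subtract the top term from $\delta_y$, which does not change $\delta_y(1)$. By induction we reach $\nu=0$, where $u=\delta_y(z)/\delta_y(1)$.
\end{proof}

\begin{lemma}\label{A2}
Suppose that, on each of a family of open sets with dense union,
\[
\delta_y(P)=\sum_{i=0}^\nu\gamma_i(y)P(s-i),
\]
where $\nu$ is fixed, $s\in\bbC$ depends only on the set, and the $\gamma_i$ are smooth. Then, on any ball with compact closure in $\Omega$, the numbers $s$ are bounded and congruent modulo $\bbZ$.
\end{lemma}

\begin{proof}
For large $|s|$, $\delta_y$ annihilates $\prod_i(1-z/(s-i))$. If $s\to\infty$ along a convergent sequence of points, then $\delta_y(1)=0$ at the limit. So $s$ is bounded.

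Each $\gamma_i$ is the value of $\delta_y$ on a Lagrange polynomial of degree $\nu$ with bounded coefficients. Hence the $\gamma_i$ and their gradients are uniformly bounded. So for some disc $\Delta$,
\[
|\delta_y(P)|+|\nabla_y\delta_y(P)|\le C\sup_\Delta|P|
\]
on a dense subset of the ball, and by continuity on all of it. Apply this to differences of the Taylor polynomials $P_l$ of $e^{2\pi iz}$. It shows that $\delta_y(P_l)/\delta_y(1)$ converges in $\mathcal C^1$. The limit equals $e^{2\pi is}$ on each of the open sets. Its gradient vanishes on a dense set, so it is constant.
\end{proof}

\begin{thebibliography}{DKP}

\bibitem[AS]{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators: III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem[BC]{BC} W.~G. Bade and P.~C. Curtis, \emph{Homomorphisms of commutative Banach algebras}, Amer. J. Math. \textbf{82} (1960), 589--608.

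\bibitem[Be]{Be} R. Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. \textbf{44} (1977), 45--57.

\bibitem[BS]{BS} M.~Sh. Birman and M.~Z. Solomyak, \emph{Asymptotics of the spectrum of variational problems on solutions of elliptic equations}, Siberian Math. J. \textbf{20} (1979), 1--15.

\bibitem[Bo]{Bo} J. Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

\bibitem[Ch]{Ch} H. Christianson, \emph{Classification of order preserving isomorphisms between algebras of semiclassical operators}, Proc. Amer. Math. Soc. \textbf{139} (2011), 499--510.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{An extension of the Duistermaat--Singer theorem to the semi-classical Weyl algebra}, arXiv:0902.3084.

\bibitem[Co]{Co} A.~P. Contini, \emph{$SG$-classes, singular symplectic geometry and order-preserving isomorphisms}, arXiv:2310.08428.

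\bibitem[DP]{DP} A. D'Agnolo and P. Polesello, \emph{Morita classes of microdifferential algebroids}, arXiv:1112.5005.

\bibitem[Du]{Du} J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem[DS]{DS} J.~J. Duistermaat and I.~M. Singer, \emph{Order-preserving isomorphisms between algebras of pseudo-differential operators}, Comm. Pure Appl. Math. \textbf{29} (1976), 39--47.

\bibitem[DKP]{DKP} J. Duncan, S.~G. Krantz and H.~R. Parks, \emph{Nonlinear conditions for differentiability of functions}, J. Analyse Math. \textbf{45} (1985), 46--68.

\bibitem[Ei]{Ei} M. Eidelheit, \emph{On isomorphisms of rings of linear operators}, Studia Math. \textbf{9} (1940), 97--105.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III, IV}, Springer, 1985.

\bibitem[Joh]{Joh} B.~E. Johnson, \emph{Continuity of homomorphisms of algebras of operators}, J. London Math. Soc. \textbf{42} (1967), 537--541.

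\bibitem[Jor]{Jor} H. Joris, \emph{Une $\mathcal C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}, Arch. Math. \textbf{39} (1982), 269--277.

\bibitem[KK]{KK} D. Kuptsov and A. Khapilov, \emph{Pencils of plane curves, relative de Rham cohomology and the failure of the Dixmier conjecture for the second Weyl algebra}, arXiv:2612.43062.

\bibitem[Lo]{Lo} C.~D. Long, \emph{An explicit counterexample to the rank-two Poisson conjecture}, arXiv:2608.23777.

\bibitem[MM]{MM} V. Mathai and R.~B. Melrose, \emph{Geometry of pseudodifferential algebra bundles and Fourier integral operators}, Duke Math. J. \textbf{166} (2017), 1859--1922; arXiv:1210.0990.

\bibitem[Po]{Po} R. Ponge, \emph{A noncommutative geometric approach to Birman--Solomyak's Weyl laws, with applications to Connes' trace theorem}, arXiv:2612.02054.

\bibitem[RRS]{RRS} L. Reid, L.~G. Roberts and B. Singh, \emph{On weak subintegrality}, J. Pure Appl. Algebra \textbf{114} (1996), 93--109.

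\end{thebibliography}

\end{document}
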